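\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for binarized embeddings]{A short proof for binarized
Johnson-Lindenstrauss embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirksen and Stollenwerk showed that the Euclidean distances in any bounded set
can be encoded, up to an additive error, by applying a Gaussian matrix and
comparing each coordinate with a uniform random threshold. We give a short
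proof that uses only Hoeffding's inequality and Gaussian concentration. The
hard step, passing from a net to the whole set, is done by one union bound over
sign vectors. The argument also removes a logarithmic factor from the scale at
which the set has to be covered. The same union bound leads to a shorter proof
of their second theorem, on circulant matrices.
\end{abstract}

\maketitle

\section{Introduction}

The Johnson-Lindenstrauss lemma \cite{JL84} compresses a dataset
$\D\subset\R^n$ by means of a random matrix $A\in\R^{m\times n}$ that nearly
preserves its Euclidean geometry. The compressed points are still real vectors.
To obtain bit strings, one can keep only the signs of randomly shifted
coordinates:
\begin{equation}\label{eq:f}
f:\R^n\to\{-1,1\}^m,\qquad f(x)=\sign(Ax+\tau),
\end{equation}
where $\tau$ is uniform in $[-\la,\la]^m$ and independent of $A$. The Hamming
distance $d_H(f(x),f(y))$ then counts how many of $m$ random hyperplanes pass
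between $x$ and $y$.

For Gaussian $A$ and a fixed pair of points, this count concentrates around a
value that is almost proportional to $\|x-y\|_2$. A union bound extends this to
a finite net of $\D$. The difficulty is that $f$ is discontinuous: one has to
exclude that some point close to the net is separated from its net point by
many hyperplanes. The purpose of this note is to give a direct argument for
that step.

\subsection{Main results}

Let $\cN(\D,\eps)$ be the least size of an $\eps$-net contained in $\D$, and
let $\ell_*(T)=\E\sup_{z\in T}|\skp{g}{z}|$, with $g$ standard Gaussian. Our
main goal is the following form of \cite[Theorem~1.1]{DS20}.

\begin{thm}\label{thm:gauss}
There are absolute constants $c,C>0$ with the following property. Let
$\D\subset RB_2^n$, $0<\del\le R/2$ and $0<\eps\le c\del$. Assume that
$\la\ge 3R\sqrt{\log(R/\del)}$ and
\begin{equation}\label{eq:m}
m\ge C\Big(\la^2\del^{-2}\log\cN(\D,\eps)
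+\la\del^{-3}\ell_*\big((\D-\D)\cap\eps B_2^n\big)^2\Big).
\end{equation}
If $A$ is standard Gaussian, then with probability at least
$1-2\exp(-\del^2m/(60\la^2))$,
\[
\sup_{x,y\in\D}\Big|\frac{\sqrt{2\pi}\la}{m}\,d_H(f(x),f(y))-\|x-y\|_2\Big|
\le\del .
\]
\end{thm}

The original theorem requires $\eps\lesssim\del/\sqrt{\log(e\la/\del)}$.
Theorem~\ref{thm:gauss} covers all these values of $\eps$ and also allows
$\eps$ to be proportional to $\del$.

The second theorem of \cite{DS20} concerns the fast matrix
$A=R_I\Gamma_\xi D_\theta$. Here $R_I$ restricts to a fixed set $I\subset[n]$
of size $m$, $\Gamma_\xi$ is the circulant matrix generated by a vector $\xi$
with independent, centered, variance one, $K$-subgaussian entries, and $\theta$
is an independent Rademacher vector. Let $f'$ be defined as in \eqref{eq:f},
with the same $A$ and an independent copy $\tau'$ of $\tau$. Put
$F(x)=(f(x),f'(x))$, and for $a,a',b,b'\in\R^m$ write
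$\skp{(a,a')}{(b,b')}_{S_m}=\skp{a}{b'}+\skp{a'}{b}$.

\begin{thm}\label{thm:circ}
There is a constant $C$, depending only on $K$, with the following property.
Let $\D\subset RB_2^n$, $\del\in(0,1)$, $\eta\in(0,\frac12]$ and
$0<r\le\del R$, and set $\alpha=\log^4(n)+\log(1/\eta)$. Assume that
$\la\ge C\alpha R\sqrt{\log(e/\del)}$ and
\[
m\ge C\alpha^2\Big(\del^{-2}\log(2\cN(\D,r))
+\la^{-2}\del^{-3}\ell_*\big((\D-\D)\cap rB_2^n\big)^2\Big).
\]
If $A=R_I\Gamma_\xi D_\theta$, then with probability at least $1-\eta$, for all
$x,y\in\D$,
\begin{align*}
\Big|\frac{\la^2}{2m}\skp{F(x)}{F(y)}_{S_m}-\skp{x}{y}\Big|&\le\del\la^2,\\
\Big|\frac{\la^2}{2m}\skp{F(x)-F(y)}{F(x)-F(y)}_{S_m}-\|x-y\|_2^2\Big|
&\le4\del\la^2.
\end{align*}
\end{thm}

This is \cite[Theorem~1.2]{DS20} without the assumptions $R\ge1$ and
$R^2\ge\del\la^2$. We have written $\log(2\cN)$ where that paper has $\log\cN$.
The two differ by more than a constant factor only if $\cN=1$, and there the
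correction is needed, as $\D=\{0\}$ and $m=1$ show.

\subsection{Related work}

We compare our arguments with the existing ones, separately for the two types of
matrices.

\smallskip
\textbf{Gaussian matrices.} Uniform tessellations of general subsets of the
sphere were introduced by Plan and Vershynin \cite{PV14}, and uniform
thresholds were used for bounded sets by Dirksen and Mendelson \cite{DM21}. The
form of \eqref{eq:m} goes back to Oymak and Recht \cite{OR15}, who worked on
the sphere with $\tau=0$. Dirksen, Mendelson and Stollenwerk \cite{DMS22}
derived the Gaussian theorem of \cite{DS20} from a result for deterministic
matrices, and showed that the factor $\del^{-3}$ is necessary. We take the
overall scheme from these works: Hoeffding's inequality on a net, followed by a
bound on the number of sign changes near each net point $p$.

The proofs in \cite{DS20,DMS22} obtain the latter bound by introducing a
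margin. A Chernoff bound shows that few entries of $Ap+\tau$ lie within the
margin. A separate theorem on the $k$ largest entries of $Az$, uniform in the
perturbation $z$, shows that few entries of $Az$ exceed it. That theorem is
obtained by chaining, which in \cite{DS20} is combined with the majorizing
measures theorem.

Closest to our argument is \cite[Section~3.1]{OR15}. In our notation, Oymak and
Recht observe that if all signs in a set $J$ of size $k$ change between $p$ and
$p+z$, then
\begin{equation}\label{eq:OR}
\sum_{i\in J}|(Ap+\tau)_i|\le\sum_{i\in J}|(Az)_i|.
\end{equation}
They minimize the left side over $J$ and maximize the right side over $J$ and
$z$. The two extremes are then treated separately, by a Chernoff bound, a
Slepian-type comparison, an estimate for Gaussian order statistics and Gaussian
concentration.

We also start from \eqref{eq:OR}, but keep the same $J$ on both sides. Once $J$
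and the signs of the $(Az)_i$ are fixed, the right side is a linear function of
$z$ given by a single Gaussian vector. The left side is small only if $k$
independent thresholds all fall near prescribed values. The probability of this
cancels the number of choices of $J$, so one union bound suffices
(Lemma~\ref{lem:flip}). No margin, order statistics, comparison theorem or
chaining is needed. In the earlier proofs the choice of $J$ is paid for by the
Gaussian tail, which is the origin of the factor $\sqrt{\log(e\la/\del)}$. We
have not found this way of using \eqref{eq:OR} in the literature.

\smallskip
\textbf{Circulant matrices.} As in \cite{DS20}, we quote the
Johnson-Lindenstrauss property of $R_I\Gamma_\xi D_\theta$ \cite{KMR14,KW11}
and a bound for $\Gamma_\xi$ on sparse vectors \cite{DM23}. To pass from sparse
vectors to arbitrary sets, \cite{DS20} also applies the multiresolution
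restricted isometry theorem of \cite{ORS18} to an augmented matrix, and
\cite{DMS24} uses a column randomization theorem of Mendelson. We prove the
required estimate directly in Lemma~\ref{lem:spread}. Its proof combines two
classical devices: splitting off the largest coefficients of a Rademacher sum
\cite{MS90}, and the contraction principle \cite[Section~4.2]{LT91}.

\subsection{Organization}
Section~\ref{sec:gauss} contains the complete proof of Theorem~\ref{thm:gauss}.
Theorem~\ref{thm:circ} is proved in Section~\ref{sec:circ}.

\subsection{Notation}
We set $[n]=\{1,\dots,n\}$ and $\sign(0)=1$, and $B_2^n$ is the Euclidean unit
ball. For a nonempty bounded set $T\subset\R^n$ let
$h_T(v)=\sup_{z\in T}\skp{v}{z}$. The truncation of $a\in\R$ to $[-\la,\la]$ is
$\psi(a)=\max\{-\la,\min\{a,\la\}\}$; on vectors, $\psi$ and $\sign$ act
entrywise. The diagonal matrix with diagonal $x$ is $D_x$. The set
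$\Sigma_{k,n}$ consists of the vectors in $B_2^n$ with at most $k$ nonzero
entries, and $\|x\|_{[k]}=\sup_{y\in\Sigma_{k,n}}\skp{x}{y}$ is the Euclidean
norm of the $k$ largest entries of $x$ in absolute value. Constants hidden in
$\lesssim$ depend at most on $K$.

\section{Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss}

We use two textbook inequalities \cite[Theorems~2.8 and~5.5]{BLM13}. By
Hoeffding's inequality, an average of $m$ independent variables with values in
an interval of length $b$ deviates from its mean by more than $t$ with
probability at most $2e^{-2mt^2/b^2}$. By Gaussian concentration,
$\E e^{\phi(g)}\le e^{\E\phi(g)+L^2/2}$ for every $L$-Lipschitz function
$\phi$. In particular, for $T\subset\eps B_2^n$ and $t\ge0$,
\begin{equation}\label{eq:conc}
\E\exp(t\,h_T(g))\le\exp\big(t\,\ell_*(T)+t^2\eps^2/2\big).
\end{equation}

Write $d(x,y)=\frac{\sqrt{2\pi}\la}{m}d_H(f(x),f(y))$. We first compute its
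mean.

\begin{lemma}\label{lem:mean}
If $A$ is standard Gaussian and $x,y\in RB_2^n$, then
\[
\big|\E\, d(x,y)-\|x-y\|_2\big|\le2Re^{-\la^2/(2R^2)}.
\]
\end{lemma}

\begin{proof}
For $a\in\R$,
\begin{equation}\label{eq:psi}
\bP(a+\tau_i\ge0)=\frac{\la+\psi(a)}{2\la}.
\end{equation}
These events increase with $a$, so $a+\tau_i$ and $b+\tau_i$ have different
signs with probability $|\psi(a)-\psi(b)|/(2\la)$. Thus
\[
\E\, d(x,y)=\sqrt{\pi/2}\;\E\big|\psi(\skp{g}{x})-\psi(\skp{g}{y})\big|.
\]
Without $\psi$, the right side equals $\|x-y\|_2$. Since
$|a-\psi(a)|=(|a|-\la)_+$, each of the two truncations changes it by at most
\[
\sqrt{\pi/2}\;\E(R|g_1|-\la)_+
\le R\int_{\la/R}^\infty te^{-t^2/2}\,dt=Re^{-\la^2/(2R^2)}.\qedhere
\]
\end{proof}

The next lemma is the key step. It holds for any matrix $A$, random or not,
that is independent of $\tau$. Let $\cS_k$ be the set of vectors in
$\{-1,0,1\}^m$ with exactly $k$ nonzero entries.

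\begin{lemma}\label{lem:flip}
Let $p\in\R^n$, let $T\subset\R^n$ be nonempty and bounded, and let $k\in[m]$
and $\rho>0$. Then
\[
\bP\big(\exists z\in T:\ d_H(f(p+z),f(p))\ge k\big)
\le\Big(\frac{2em\rho}{k\la}\Big)^{k}
\max_{s\in\cS_k}\E\exp\big(h_T(A^\top s)/\rho\big).
\]
\end{lemma}

\begin{proof}
Put $u=Ap+\tau$. Suppose that $f(p+z)$ and $f(p)$ differ on a set $J$ of $k$
coordinates, for some $z\in T$. Then $|u_i|\le|(Az)_i|$ for $i\in J$. Define
$s\in\cS_k$ by $s_i=\sign((Az)_i)$ on $J$ and $s_i=0$ elsewhere. Summing over
$J$ gives
\begin{equation}\label{eq:witness}
\sum_{i:\,s_i\ne0}|u_i|\le\skp{s}{Az}\le h_T(A^\top s).
\end{equation}
Now fix $s\in\cS_k$. Given $A$, the $u_i$ are independent with densities at
most $1/(2\la)$, so
\[
\E_\tau e^{-|u_i|/\rho}\le\frac1{2\la}\int_\R e^{-|t|/\rho}\,dt=\frac\rho\la .
\]
By Markov's inequality, the probability that the left side of
\eqref{eq:witness} is at most $h_T(A^\top s)$ is therefore bounded by
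\[
\E\exp\Big(\frac1\rho\Big(h_T(A^\top s)-\sum_{i:\,s_i\ne0}|u_i|\Big)\Big)
\le\Big(\frac\rho\la\Big)^k\,\E\exp\big(h_T(A^\top s)/\rho\big).
\]
Sum this over the $2^k\binom mk\le(2em/k)^k$ elements of $\cS_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
We take $c=1/2000$ and $C=10^9$. Let $P\subset\D$ be an $\eps$-net of size
$N=\cN(\D,\eps)$, and let $T=(\D-\D)\cap\eps B_2^n$. Note that $\la\ge\del$.

\smallskip
\textbf{On the net.} The bound in Lemma~\ref{lem:mean} is at most
$2R(\del/R)^{9/2}\le\del/4$. Apply Hoeffding's inequality with deviation
$\del/4$ to each of the $\binom N2$ pairs in $P$. This gives
\begin{equation}\label{eq:net}
\big|d(p,q)-\|p-q\|_2\big|\le\del/2\qquad\text{for all }p,q\in P,
\end{equation}
except with probability $N^2\exp(-\del^2m/(16\pi\la^2))$. By \eqref{eq:m}, this
is at most $\exp(-\del^2m/(60\la^2))$.

\smallskip
\textbf{Near the net.} Let $\rho=c\del$ and $k=\lceil\del m/(16\la)\rceil$. By
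\eqref{eq:m}, $k\ge\log N$ and $k\ge4\ell_*(T)^2/\rho^2$. For $s\in\cS_k$, the
vector $A^\top s$ has the same law as $\sqrt k\,g$. Hence \eqref{eq:conc} and
$\eps\le\rho$ yield
\[
\E\exp\big(h_T(A^\top s)/\rho\big)
\le\exp\big(\sqrt k\,\ell_*(T)/\rho+k/2\big)\le e^k .
\]
Moreover, $2em\rho/(k\la)\le32ec\le e^{-3}$. So for each $p\in P$, the
probability in Lemma~\ref{lem:flip} is at most $e^{-2k}$. An integer smaller
than $k$ is smaller than $\del m/(16\la)$, and thus
\begin{equation}\label{eq:local}
d(p+z,p)\le\sqrt{2\pi}\,\del/16\le\del/6
\qquad\text{for all }p\in P,\ z\in T,
\end{equation}
except with probability $Ne^{-2k}\le e^{-k}\le\exp(-\del^2m/(60\la^2))$.

\smallskip
Suppose that \eqref{eq:net} and \eqref{eq:local} hold. Given $x,y\in\D$, choose
$p,q\in P$ with $x-p\in T$ and $y-q\in T$. Since $d$ satisfies the triangle
inequality,
\[
\big|d(x,y)-\|x-y\|_2\big|
\le d(x,p)+d(y,q)+\big|d(p,q)-\|p-q\|_2\big|+2\eps
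\le\tfrac56\del+2\eps\le\del.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:circ}}\label{sec:circ}

Throughout this section, $A=R_I\Gamma_\xi D_\theta$ and
$\alpha=\log^4(n)+\log(1/\eta)$, with $\eta\in(0,\frac12]$. We quote two
published facts about circulant matrices. Both are also taken as known in
\cite{DS20}.

\begin{thm}[\cite{KMR14,KW11,DM23}]\label{thm:known}
There is a constant $C_0$, depending only on $K$, such that each of the
following holds with probability at least $1-\eta/4$.
\begin{enumerate}
\item[(a)] Given a finite set $E\subset\R^n$ and $\del\in(0,1)$ with
$m\ge C_0\alpha\del^{-2}\log(2|E|/\eta)$,
\[
\big|\tfrac1m\|Ax\|_2^2-\|x\|_2^2\big|\le\del\|x\|_2^2
\qquad\text{for all }x\in E.
\]
\item[(b)] Given $k\in[n]$,
\[
\skp{\Gamma_\xi x}{y}\le C_0\alpha\sqrt k
\qquad\text{for all }x,y\in\Sigma_{k,n}.
\]
\end{enumerate}
\end{thm}

Part (a) is the restricted isometry bound of \cite{KMR14}, at sparsity of order
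$\log(2|E|/\eta)$, combined with \cite[Theorem~3.1]{KW11}. Part (b) follows
from the estimate of \cite{DM23} that, for $u\ge1$,
\[
\sup_{x\in\Sigma_{k,n}}\|\Gamma_\xi x\|_{[k]}
\lesssim\sqrt k\,(\log^2(en)+u)
\]
with probability at least $1-e^{-c_0u^2}$, where $c_0>0$ depends only on $K$.

Random column signs turn the sparse bound (b) into a bound on arbitrary sets.

\begin{lemma}\label{lem:spread}
Let $k\le m\le n$, and let $B\in\R^{m\times n}$ be a fixed matrix with
$\|B^\top y\|_{[k]}\le L\sqrt k$ for all $y\in\Sigma_{k,m}$. If
$T\subset rB_2^n$, then with probability at least $1-e^{-2k}$,
\[
\sup_{z\in T}\|BD_\theta z\|_{[k]}
\lesssim L\Big(\ell_*(T)+r\sqrt{k\log(em/k)}\Big).
\]
\end{lemma}

\begin{proof}
Fix $y\in\Sigma_{k,m}$ and write $B^\top y=v+w$, where $v$ keeps the $k$
largest entries in absolute value. Then $\|v\|_2\le L\sqrt k$ and
$\|w\|_\infty\le L$, and
\[
\sup_{z\in T}\skp{BD_\theta z}{y}\le Lr\sqrt k+h_T(D_\theta w).
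\]
For $t>0$, the function $w\mapsto\E\exp(t\,h_T(D_\theta w))$ is convex and even
in each coordinate. Its maximum on $[-L,L]^n$ is thus attained at
$(L,\dots,L)$. Realize $\theta$ as $\sign(g)$, so that
$\theta=\sqrt{\pi/2}\,\E[g\mid\theta]$. By Jensen's inequality and
\eqref{eq:conc},
\[
\E e^{t\,h_T(D_\theta w)}\le\E e^{tL\,h_T(\theta)}
\le\E e^{\sqrt{\pi/2}\,tL\,h_T(g)}\le e^{2tL\ell_*(T)+t^2L^2r^2}.
\]
Markov's inequality with $t=\sqrt u/(Lr)$ gives
$h_T(D_\theta w)\le2L(\ell_*(T)+r\sqrt u)$, except with probability $e^{-u}$.

Choose a $\frac12$-net of size at most $5^k$ in the unit ball of each
$k$-dimensional coordinate subspace of $\R^m$. The union $Y$ of these nets has
at most $(5em/k)^k$ points, and $\|b\|_{[k]}\le2\max_{y\in Y}\skp{b}{y}$ for
all $b\in\R^m$. Take $u=k\log(5em/k)+2k$ and a union bound over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
Let $P\subset\D$ be an $r$-net of size $N=\cN(\D,r)$, and put
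\[
T=(\D-\D)\cap rB_2^n,\qquad k=\lceil\del m/16\rceil,\qquad
\rho=\del\la/2000 .
\]
Since $\alpha\ge\log(1/\eta)\ge\log2$, we have
$\log(2N/\eta)\lesssim\alpha\log(2N)$. For large $C$, the hypotheses therefore
imply
\[
k\le\frac{\del m}{10},\qquad R^2\le\frac{\la^2}{10},\qquad
4Ne^{-2k}\le\frac\eta4,\qquad 2N^2e^{-\del^2m/200}\le\frac\eta4,
\]
as well as the condition of Theorem~\ref{thm:known}(a) for
$E=\{p\pm q:p,q\in P\}$. They also give
\begin{equation}\label{eq:small}
\alpha\,\ell_*(T)\le4C^{-1/2}\del\la\sqrt k,\qquad
\alpha R\sqrt{\log(em/k)}\lesssim\la/C .
\end{equation}

\smallskip
\textbf{The matrix.} On the event of Theorem~\ref{thm:known}(b),
Lemma~\ref{lem:spread} applies to $B=R_I\Gamma_\xi$ with $L=C_0\alpha$. Use it
for $T$ and for each singleton $\{p\}$, $p\in P$, noting that
$\ell_*(\{p\})\le R$. By \eqref{eq:small} and $r\le\del R$, for large $C$ we
obtain
\begin{equation}\label{eq:spread}
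\sup_{z\in T}\|Az\|_{[k]}\le\rho\sqrt k,\qquad
\max_{p\in P}\|Ap\|_{[k]}\le\la\sqrt k .
\end{equation}
Theorem~\ref{thm:known}(a) and polarization give
\begin{equation}\label{eq:JL}
\big|\tfrac1m\skp{Ap}{Aq}-\skp pq\big|\le\del R^2
\qquad\text{for all }p,q\in P.
\end{equation}
The probability that \eqref{eq:spread} or \eqref{eq:JL} fails is at most
$\eta/2+(N+1)e^{-2k}$. Fix a matrix $A$ for which both hold.

For $p\in P$, by \eqref{eq:spread}, fewer than $k$ entries of $Ap$ exceed $\la$
in absolute value, and their squares sum to at most $\la^2k$. As
$|\psi(a)\psi(b)-ab|\le a^21_{|a|>\la}+b^21_{|b|>\la}$, it follows that
\begin{equation}\label{eq:clip}
\tfrac1m\big|\skp{\psi(Ap)}{\psi(Aq)}-\skp{Ap}{Aq}\big|\le2\la^2k/m
\qquad\text{for all }p,q\in P.
\end{equation}

\smallskip
\textbf{The thresholds.} Let $Q(x,y)=\frac{\la^2}{m}\skp{f(x)}{f'(y)}$. By
\eqref{eq:psi} and the independence of $\tau$ and $\tau'$, its mean is
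$\frac1m\skp{\psi(Ax)}{\psi(Ay)}$. Hoeffding's inequality gives
\begin{equation}\label{eq:hoeff}
\big|Q(p,q)-\tfrac1m\skp{\psi(Ap)}{\psi(Aq)}\big|\le\del\la^2/10
\qquad\text{for all }p,q\in P,
\end{equation}
except with probability $2N^2e^{-\del^2m/200}$.

By \eqref{eq:spread}, $h_T(A^\top s)\le\rho k$ for all $s\in\cS_k$. Also
$2em\rho/(k\la)\le32e/2000\le e^{-3}$, so the bound in Lemma~\ref{lem:flip} is
again at most $e^{-2k}$. Hence, except with probability $2Ne^{-2k}$, both $f$
and $f'$ change in fewer than $k$ bits between $p$ and $p+z$, for all $p\in P$
and $z\in T$. The failure probabilities add up to at most $\eta$.

\smallskip
Given $x,y\in\D$, choose $p,q\in P$ with $x-p\in T$ and $y-q\in T$. Then
$|Q(x,y)-Q(p,q)|\le4\la^2k/m$ and $|\skp xy-\skp pq|\le2\del R^2$. Together
with \eqref{eq:JL}, \eqref{eq:clip} and \eqref{eq:hoeff}, this yields
\[
|Q(x,y)-\skp xy|\le\frac{6\la^2k}{m}+\frac{\del\la^2}{10}+3\del R^2
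\le\del\la^2 .
\]
The first assertion follows because
$\frac{\la^2}{2m}\skp{F(x)}{F(y)}_{S_m}=\frac12(Q(x,y)+Q(y,x))$. The second
follows from the first by expanding the bilinear form into four terms.
\end{proof}

\end{document}
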